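# Discrete Morse theory and handle theory beyond the PL category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti proved that the handle vectors of a PL manifold are the discrete Morse vectors of its PL triangulations, and that these are smooth Morse vectors in dimensions at most 7. We extend the first statement to all closed triangulable manifolds of dimension at least 6, including those with no PL structure. We extend the second to all dimensions. In dimension $d\ge6$ we also show that a discrete Morse vector of an arbitrary triangulation of a closed manifold differs from a handle vector in at most two entries.

## 1. Results

A vector $c=(c_0,\dots,c_d)$ is a *discrete Morse vector* of a simplicial complex if some discrete Morse function [Fo] has $c_i$ critical $i$-faces. It is a topological, PL or smooth *handle vector* of a compact manifold if some handle decomposition in that category has $c_i$ handles of index $i$. Without qualification, handle vectors are topological. Smooth handle vectors are also called *Morse vectors*. We write $\mathbf e_0,\dots,\mathbf e_d$ for the unit vectors.

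A *triangulation* of $M$ is any finite simplicial complex homeomorphic to $M$. It is *PL* if it is a combinatorial manifold.

### Previous results

Improving on Gallais [Ga], Benedetti [B2] proved:

1. The PL handle vectors of a PL manifold are exactly the discrete Morse vectors of the triangulations in its PL class.
2. In dimensions $d\le7$, these are also smooth Morse vectors.

As far as I know, these are still the best general comparisons. Later work relates discrete Morse functions to PL Morse functions [GKR] and to Morse shellings [We], but does not extend (1) or (2).

For non-PL triangulations, the known results concern special manifolds. Some non-PL spheres have discrete Morse functions with two critical faces [B2]. Compact contractible manifolds of dimension at least 5 have collapsible triangulations [AB].

### New results

Let $T$ triangulate a closed connected $d$-manifold $M$. Its *dual 2-complex* $T^*$ has a vertex for each $d$-face, an edge for each $(d-1)$-face, and a polygon for each $(d-2)$-face. It is a deformation retract of the complement of the $(d-3)$-skeleton.

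The map $\pi_1T^*\to\pi_1M$ is a surjection of finitely presented groups. Let $k(T)$ be the least number of normal generators of its kernel, and call $T$ **tame** if $k(T)=0$. PL triangulations are tame by general position. The double suspension of a non-simply connected PL homology sphere is not tame.

**Theorem A.** *Let $M$ be a closed connected triangulable topological manifold of dimension $d\ge6$.*

*(a) There is a triangulation $T_0$ of $M$, all of whose subdivisions are tame, such that every handle vector of $M$ is a discrete Morse vector of some subdivision of $T_0$.*

*(b) If $c$ is a discrete Morse vector of any triangulation $T$ of $M$, then $c+k(T)(\mathbf e_{d-3}+\mathbf e_{d-2})$ is a handle vector of $M$.*

*In particular,*
$$\{\text{handle vectors of }M\}=\{\text{discrete Morse vectors of tame triangulations of }M\}.$$

**Theorem B.** *Let $M$ be a compact connected smooth manifold of any dimension $d$, possibly with boundary. Its Morse vectors, for the given smooth structure, are exactly the discrete Morse vectors of the triangulations in its Whitehead PL class. If $d\ge6$, one may allow PL triangulations of any PL class. If $M$ is also closed, one may allow all tame triangulations.*

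**Corollary C.** *Let $M$ be as in Theorem A.*

1. *For $i\ne d-3,d-2$, the least number of critical $i$-faces, over all discrete Morse functions on all triangulations of $M$, equals the least number of $i$-handles.*
2. *Suppose $M$ is simply connected. Put $\mu_i=b_i+t_i+t_{i-1}$, where $b_i$ is the rank of $H_i(M;\mathbb Z)$ and $t_i$ is the least number of generators of its torsion subgroup. The discrete Morse vectors of all triangulations of $M$ are exactly the vectors $\mu+\sum_{i<d}a_i(\mathbf e_i+\mathbf e_{i+1})$ with integers $a_i\ge0$. In particular, $M$ has a locally constructible triangulation.*

The last statement was proved for PL manifolds in [B2]. For a new example, take the product of Freedman's $E_8$-manifold with $S^2$. It has no PL structure [KS], but it is triangulable because its fifth cohomology vanishes [GS]. So it has a triangulation with the perfect discrete Morse vector $(1,0,9,0,9,0,1)$.

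### Method and credit

A non-PL triangulation gives handles whose cocores are cones, as in the theory of polyhedral homology manifolds. We show that these singular handles can be traded away while moving only ordinary handles, provided the singular 0-handles satisfy a fundamental group condition. We arrange that condition by applying Kervaire's surgery construction [Ke] to the vertex links.

The trading scheme is that of the s-cobordism theorem. For ordinary handles, Proposition 4.1 is classical in substance; compare [W2, Ha]. Proposition 8.1 is a short consequence of [KS] and may be known to experts. The main new contribution is Theorem A.

## 2. Tools

In Sections 2–7, $d\ge6$. Let $G$ be the fundamental group of the ambient space. Chain complexes $C(\cdot)$ have coefficients in $\Lambda=\mathbb ZG$, as does homology outside Section 5. The symbol $\simeq_s$ means simple chain equivalence. We use four standard facts.

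**(F1) Handle theory.** Compact PL and topological $d$-manifolds have handle decompositions, also relative to boundary components. General position, the usual handle moves, the Whitney trick and the s-cobordism theorem hold in both categories ([RS, Chs. 5–6], [KS, Essay III], [FQ, Ch. 9]). A compact manifold has a well-defined simple homotopy type, given by any handle decomposition or triangulation. Poincaré–Lefschetz duality is a simple equivalence ([KS, Essay III], [Ch]).

**(F2) Thickenings.** By general position, a map from a finite 2-complex $K$ to a PL or topological $d$-manifold is homotopic to a simple homotopy equivalence $K\to U$. Here $U$ is a codimension-zero submanifold of the interior, with one handle for each cell of $K$. Two such thickenings can be chosen disjoint. We have $\pi_1\partial U\cong\pi_1U$, and removing the interior of $U$ does not change the ambient fundamental group.

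**(F3) Recognition.** A simplicial homology $d$-manifold with simply connected vertex links is a topological manifold [Ed]. If there is a cell-like map between two closed $d$-manifolds, they are homeomorphic [Si].

**(F4) Uniqueness.** Let $O$ be a contractible $d$-manifold, possibly noncompact and with boundary. Given two smooth (or two PL) structures on $O$ and a continuous function $\varepsilon:O\to(0,\infty)$, there is an isomorphism between the structures within $\varepsilon$ of the identity. Indeed, the structures are concordant by [KS, Essay IV, 10.1], and [KS, Essay I, 4.1] applies.

An *expansion* is the inverse of a PL collapse $\searrow$. A compact polyhedron *has vector $c$* if it can be built from the empty set by expansions and by attaching, for each $i$, exactly $c_i$ PL $i$-balls along PL embeddings of their boundaries.

**Lemma 2.1.** *If a polyhedron has vector $c$, then each triangulation in its PL class has a subdivision with discrete Morse vector $c$.*

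*Proof.* Subdivide so that all stages of the construction are subcomplexes and each attached ball $e$ has a top-dimensional simplex $\delta$ in its interior. The annulus $e\setminus\operatorname{int}\delta$ collapses to $\partial e$. So we may assume that each attached ball is a simplex.

By Whitehead [Wh, Theorem 7], a PL collapse between subcomplexes becomes simplicial after stellar subdivisions. Simplicial collapses persist under further stellar subdivisions. Apply this to each collapse in turn.

Each $\delta$ ends up stellarly subdivided, hence shellable. It therefore collapses to its boundary after one top face is deleted. The resulting complex is built by elementary simplicial expansions and by adding $c_i$ single $i$-faces. Numbering these steps gives the discrete Morse function. ∎

## 3. Singular handles

A *fibre* of dimension $n$ is of one of two kinds.

* **Ordinary:** $F=F^\circ=D^n$ and $L=L^\circ=S^{n-1}$.
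* **Singular**, allowed only for $n\ge4$: $F$ is the cone on a compact polyhedron $L$. The subset $L^\circ\subset L$ is the complement of a subpolyhedron, and is a nonempty connected PL $(n-1)$-manifold without boundary. We put $F^\circ=L^\circ\times(0,1]\subset F$, the apex being at $0$.

An *$i$-handle* is $h=D^i\times F$ with $n=d-i$. Thus singular handles have index at most $d-4$. We require:

> $(*)$ For every singular 0-handle, $L^\circ$ is simply connected.

A *handlebody* is a compact polyhedron $B$, together with an open subset $B^\circ$ that is a PL $d$-manifold with boundary, built from the empty set by attaching handles as follows. Call $A(B)=\partial B^\circ$ the *level* of $B$; it may be noncompact. A handle is attached by a PL embedding $S^{i-1}\times F\to B$ that takes $S^{i-1}\times F^\circ$ into $A(B)$ and its complement into $B\setminus B^\circ$. We set
$$(B\cup h)^\circ=B^\circ\cup(D^i\times F^\circ).$$

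The *belt* of $h$ is $0\times L^\circ$. It is a properly embedded submanifold of codimension $i$ in the new level, with a product neighbourhood. A sequence of handles is *sorted* if the indices are nondecreasing and handles of equal index are disjoint.

A cone collapses to any of its points. Hence
$$B\cup h\searrow B\cup(D^i\times\{x\})\qquad\text{for every }x\in F. \tag{1}$$
So each handle contributes one cell, and handles give bases of chain complexes as usual.

A *$\pi_1$-equivalence* is a map inducing a bijection on components and isomorphisms on their fundamental groups.

**Lemma 3.1.** *If all handles of $B$ have index at most $d-3$, then $A(B)\to B^\circ\to B$ are $\pi_1$-equivalences. Also, in any level, the inclusion of the closed complement of disjoint attaching regions of handles of index at most $d-3$ is a $\pi_1$-equivalence.*

*Proof.* Let $B'=B\cup h$, where $h$ has index $i\le d-3$. For either kind of fibre, $L^\circ\to F^\circ$ is a $\pi_1$-equivalence. Let $E$ be the closed complement of the attaching region in $A(B)$. Then
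$$A(B)=E\cup_{S^{i-1}\times L^\circ}(S^{i-1}\times F^\circ).$$
By van Kampen's theorem, $E\to A(B)$ is a $\pi_1$-equivalence. The same argument applies to several disjoint regions, which proves the second assertion.

Assume the first assertion for $B$. The inclusion
$$A(B')=E\cup_{S^{i-1}\times L^\circ}(D^i\times L^\circ)\longrightarrow B^\circ\cup_{S^{i-1}\times F^\circ}(D^i\times F^\circ)=B'^\circ$$
is a $\pi_1$-equivalence on both pieces and on their intersection. So it is a $\pi_1$-equivalence.

It remains to treat $B'^\circ\to B'$. For $i=0$ use $(*)$. For $i\ge1$, choose $x\in F^\circ$ and put $X=B^\circ\cup(D^i\times\{x\})$. By induction and (1), $X\to B'$ is a $\pi_1$-equivalence.

Since $F^\circ$ is connected, $B'^\circ$ is obtained from $X$, up to homotopy, by attaching cells of dimension at least $i+1$. This settles the case $i\ge2$.

For $i=1$, the 2-cells are attached along loops $\gamma_0t\gamma_1^{-1}t^{-1}$. Here $t=D^1\times\{x\}$, and $\gamma_0,\gamma_1$ are loops in the two attached copies of $F^\circ$. Each $\gamma_j$ lies in a cone in $B$. It is therefore null-homotopic in $B$, and by induction in $B^\circ$. So these 2-cells do not change the fundamental groups. ∎

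### Handle moves

A compactly supported isotopy of $A(B)$ extends to $B$ using a collar. We may therefore isotope the attaching map of an **ordinary** handle, carrying all later handles along. This does not change the PL type of the resulting pair $(P,P^\circ)$. The following moves use only such isotopies.

**(M1) Sorting.** An ordinary $j$-handle attached just after an $i$-handle, with $j\le i$, can be made disjoint from it. Its attaching sphere misses the belt by general position. Shrink its attaching region and push it radially off $D^i\times L^\circ$.

**(M2) Birth.** We may attach a cancelling pair of ordinary handles in a small ball of $A(P)$, and then sort them into place.

**(M3) Slides.** Let $B$ be connected, with handles of index at most $d-3$, and let $\pi_1B\to G$ be onto. Let $e,h$ be among the disjoint $j$-handles attached to $B$, where $2\le j\le d-3$ and $e$ is ordinary. Then the class of $e$ can be changed to $e\pm gh$ for any $g\in G$.

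To see this, take $x\in L^\circ$ and push $S^{j-1}\times\{x\}$ slightly outside the attaching region of $h$. This sphere bounds a disc parallel to the core in the level above $h$. Band-summing the attaching sphere of $e$ with it is therefore an isotopy in that level. By Lemma 3.1, the band can realize any $g$ while avoiding the other attaching regions.

**(M4) Whitney moves.** Let $B$ be as in (M3), with $\pi_1B\cong G$, and let $2\le i\le d-4$. Attach disjoint $i$-handles $h_1,\dots,h_n$, and then disjoint ordinary $(i+1)$-handles $e_1,\dots,e_n$. Suppose $\partial e_j=h_j$ in the chain complex relative to $B$. Then we can arrange:

> $(\dagger)$ The attaching sphere $s_j$ of $e_j$ meets the belt of $h_j$ in one transverse point and misses the belts of the other $h_l$.

Let $A$ be the level above the $h_l$. By Lemma 3.1, $\pi_1A\cong G$. Each belt is connected and co-oriented. It lies in a cone, so its fundamental group maps trivially to $G$. The coefficient of $h_l$ in $\partial e_j$ is the $\Lambda$-valued intersection number of $s_j$ with the belt of $h_l$.

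The excess intersections therefore come in pairs with opposite signs and equal group elements. Each pair is joined by arcs in the sphere and in the belt that form a null-homotopic loop in $A$.

The Whitney lemma removes such a pair when $\dim A\ge5$ and the belt has dimension at least 3, provided that for $i=2$ the complement of the belts is $\pi_1$-injective. The dimension conditions hold here. The complement of the belts deformation retracts to the complement of the attaching regions in $A(B)$, whose fundamental group is $G$ by Lemma 3.1. The Whitney discs miss the other spheres $s_l$, which have codimension at least 3. Each move has compact support, so it does not matter that a belt may be noncompact.

**(M5) Cancellation.** For any $i\ge0$, condition $(\dagger)$ implies that, after isotopy,
$$B\cup\bigcup h_j\cup\bigcup e_j\searrow B.$$

Indeed, straighten $s_j$ near its intersection point and expand radially. Then $s_j$ meets $h_j$ in $D^i\times\{x_j\}$, for some $x_j\in L_j^\circ$, and misses the other $h_l$. Collapse each $e_j$ to its core and attaching region. Next, use (1) to collapse each $h_j$ to $D^i\times\{x_j\}$ and its attaching region.

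What remains is $B$ together with the cores of the $e_j$. Each core is an $(i+1)$-ball meeting $B$ in an $i$-ball of its boundary, so it collapses into $B$.

## 4. Trading singular handles

**Proposition 4.1.** *Let $U$ be a connected handlebody with ordinary handles of index at most 2, and with handle vector $u$. Let $P$ be a connected handlebody obtained from $U$ by attaching sorted handles. Suppose $A(P)$ is compact, nonempty and connected, and that*
$$\pi_1U\longrightarrow G=\pi_1P\longleftarrow\pi_1A(P)$$
*are isomorphisms. Let $D\simeq_sC(P,U)$ be a finite based free complex concentrated in degrees $3,\dots,d-3$, and put $r_i=\operatorname{rank}D_i$. Then $P$ has vector $u+\sum r_i\mathbf e_i$.*

*The same holds for a compact topological manifold $P$ and a thickened 2-complex $U\subset\operatorname{int}P$, with $A(P)=\partial P$. In that case $u+\sum r_i\mathbf e_i$ is a handle vector of $P$.*

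*Proof.* We prove both versions together. In the topological version all handles are ordinary, "vector" means handle vector, and (M5) is ordinary handle cancellation.

For $0\le i\le d-3$ we modify the decomposition and find an initial union of handles $B_i$ with the following properties.

1. $B_i$ is connected, $\pi_1B_i\cong G$, and its handles have index at most $d-3$.
2. The remaining handles are sorted and have index at least $i$.
3. $B_i$ has vector $u+\sum_{j<i}r_j\mathbf e_j$.
4. There is a simple equivalence $\varphi:D_{\ge i}\to C(P,B_i)$, where $D_{\ge i}=D/D_{<i}$.

Start with $B_0=U$. Handle moves induce simple equivalences of chain complexes, and we compose $\varphi$ with these without further comment.

**Step 1: introduce the required $i$-handles.** If $i\le2$, put $B^+=B_i$.

Otherwise, let $z_1,\dots,z_{r_i}$ be the basis of $D_i$. Create $r_i$ cancelling pairs of indices $(i,i+1)$, and call the new $i$-handles $a_j$. The old $i$-handles generate $H_i(P,B_i)$. By (M3) we may therefore arrange $[a_j]=[\varphi(z_j)]$ in that module.

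Write $\varphi(z_j)-a_j=\partial y_j$. Change $\varphi$ by the chain homotopy $z_j\mapsto y_j$, so that $\varphi(z_j)=a_j$. Put $B^+=B_i\cup\bigcup a_j$. Now $\varphi$ restricts to a based isomorphism $D_i\to C(B^+,B_i)$. Additivity of torsion gives
$$D_{\ge i+1}\simeq_sC(P,B^+). \tag{2}$$
This also holds when $i\le2$, since then $D_i=0$.

**Step 2: cancel the other $i$-handles, for $i\le d-4$.** Call them $h_1,\dots,h_n$, and let $A$ be the level above them. Create $n$ cancelling pairs of indices $(i+1,i+2)$, and call the new $(i+1)$-handles $e_j$. Call all other $(i+1)$-handles old. We arrange $(\dagger)$ over $B^+$.

*Case $i\ge2$.* By (2), $H_i(P,B^+)=0$. So the boundaries of the old $(i+1)$-handles generate $C_i(P,B^+)$. By (M3) we can arrange $\partial e_j=h_j$, and (M4) gives $(\dagger)$.

*Case $i\le1$.* We first choose disjoint $i$-spheres $s_j\subset A$ that meet the belts as in $(\dagger)$ and are null-homotopic in $P$.

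* For $i=0$, take one point in $L_j^\circ$ and one in $A(B^+)$.
* For $i=1$, take an arc $D^1\times\{x_j\}$ with $x_j\in L_j^\circ$. Close it up in the complement of the attaching regions in $A(B^+)$. This complement is connected and has fundamental group $G$, by Lemma 3.1. So the loop can be chosen null-homotopic in $P$.

By Lemma 3.1, the $s_j$ can be homotoped in $A$ off the attaching regions of the old $(i+1)$-handles. Let $A'$ be the level above those handles. Again by Lemma 3.1, $A'$ is connected, and $\pi_1A'\cong G$ if $i=1$. Thus both the displaced $s_j$ and the attaching spheres of the $e_j$ are null-homotopic in $A'$.

Homotopic embeddings of closed manifolds of dimension at most 1 are isotopic in these levels. An isotopy in $A'$, followed by one in $A$, therefore attaches $e_j$ along $s_j$. This gives $(\dagger)$.

In both cases put $B_{i+1}=B^+\cup\bigcup h_j\cup\bigcup e_j$. Its handles have index at most $d-3$, and $B_{i+1}\searrow B^+$ by (M5). Together with (2), this gives properties 1–4 for $i+1$.

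**Step 3: the last index.** Perform Step 1 for $i=d-3$. Then $B^+$ has the required vector, and $C(P,B^+)\simeq_s0$.

Every remaining handle has index at least $d-3$, so it is ordinary. Hence $A(B^+)$ differs from $A(P)$ by finitely many ordinary surgeries and is compact. A collar and the remaining handles form a compact manifold $W$, a cobordism from $A(B^+)$ to $A(P)$.

By Lemma 3.1, and because $d-3\ge3$, we have $\pi_1A(B^+)\cong\pi_1W\cong G$. By hypothesis, $\pi_1A(P)\to\pi_1W$ is then also an isomorphism. Finally,
$$C(W,A(B^+))=C(P,B^+)\simeq_s0.$$
By duality, $W$ is an s-cobordism. It is therefore a product, and $P\cong B^+$. ∎

## 5. Improving a triangulation

Let $T$ triangulate a closed $d$-manifold $M$. Every link is a homology manifold with the homology of a sphere. Links of dimension at most 2 are PL spheres. So $|T|^\circ=|T|\setminus|T^{(d-4)}|$ is a PL manifold.

For an $i$-face $\sigma$, let $h_\sigma$ be the star of its barycentre in the second barycentric subdivision. Then
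$$h_\sigma\cong D^i\times\operatorname{cone}(\operatorname{lk}\sigma),$$
compatibly with the subcomplexes of $T$. It meets the stars belonging to lower-dimensional faces in $S^{i-1}\times\operatorname{cone}(\operatorname{lk}\sigma)$. This is the construction in [RS, Proposition 6.9], where the manifold hypothesis serves only to identify the cone with a ball.

For $i\ge d-3$, these are ordinary handles. For $i\le d-4$, regard them as singular handles, with $L^\circ$ the complement of the codimension-four skeleton of the link. This set is connected, since the link is a connected homology manifold. The only requirement of Section 3 that can fail is $(*)$.

**Lemma 5.1.** *$M$ is homeomorphic to a polyhedron $Q=N\cup R$, where $N$ is a handlebody made of sorted singular handles, $R$ is a compact PL manifold, and $N\cap R=A(N)=\partial R$.*

*Proof.* Let $N_T$ be the union of the $h_\sigma$ with $\dim\sigma\le d-4$. Fix a vertex $v$ and write $h_v=\operatorname{cone}(Z)$.

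The set $Z_0=Z\cap\partial N_T$ is the closed complement of a derived neighbourhood of the $(d-5)$-skeleton of $Z$. It is a compact PL $(d-1)$-manifold and a deformation retract of $Z^\circ$. It has the homotopy type of a 3-complex. Alexander duality in $Z$ gives
$$\widetilde H_j(Z_0;\mathbb Z)=0\qquad(j\le2).$$
In particular $w_1=w_2=0$. Since $\pi_3BPL=0$, the manifold $Z_0$ is stably parallelizable.

We now follow Kervaire [Ke]. Perform framed surgeries on $m$ interior circles generating $\pi_1Z_0$. The result $Z_1$ is simply connected and stably parallelizable. If $W_1$ is the trace, then
$$\pi_2Z_1\cong H_2(Z_1)\cong H_2(W_1)\cong H_2(W_1,Z_0)=\mathbb Z^m.$$
The second isomorphism holds because the dual handles have index $d-2\ge4$.

Since $\dim Z_1\ge5$, the standard basis is represented by disjoint embedded 2-spheres with trivial normal bundles. Surgery on them gives a simply connected manifold $Z_0'$. The combined trace has $m$ handles of index 2 and $m$ of index 3, and its integral incidence matrix is the identity.

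Let $Z'$ be $Z$ with $Z_0$ replaced by $Z_0'$. It is a homology manifold with the homology of a sphere, because the trace is a homology cobordism. The corresponding open set $Z'^\circ$ deformation retracts to $Z_0'$, so it is simply connected. Every loop in $Z'$ can be pushed into $Z'^\circ$, so $Z'$ is simply connected too.

Attach to $\operatorname{cone}(Z')$ the dual handles of the trace, of indices $d-3$ and $d-2$. The result $C_v$ is a contractible polyhedron with boundary $Z$. Define $Q$ by replacing each $h_v$ with $C_v$.

Let $N\subset Q$ be the union of the new cones and the $h_\sigma$ with $1\le\dim\sigma\le d-4$. The surgeries avoided the attaching regions of these $h_\sigma$. So $N$ consists of sorted singular handles, and it now satisfies $(*)$. Its closed complement $R$ is a compact PL manifold with boundary $A(N)$.

Away from the new apices, $Q$ is locally a PL manifold or locally unchanged from $|T|$. At each new apex the link is a simply connected homology manifold with the homology of a sphere. By (F3), $Q$ is a topological manifold.

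Crushing each $C_v$ to a point gives the same space as crushing each $h_v$ to a point in $|T|$. That space is homeomorphic to $M$. The quotient map $Q\to M$ is cell-like, so $Q\cong M$ by (F3). ∎

## 6. Proof of Theorem A(a)

Identify $M$ with $Q$, and put $Q^\circ=N^\circ\cup R$. By Lemma 3.1 and van Kampen's theorem, $R\to Q^\circ\to Q$ are $\pi_1$-equivalences.

The space $N$ is a compact topological manifold homotopy equivalent to a $(d-4)$-complex. Excision and duality give $H_2(Q,R;\Lambda)=H_2(N,\partial N;\Lambda)=0$. So $(Q,R)$ is 2-connected.

**The triangulation.** Let $T_0$ be a triangulation in the PL class of $Q$ in which $Q\setminus Q^\circ$ is a subcomplex. In any subdivision, the complement of the $(d-3)$-skeleton is the PL manifold $Q^\circ$ minus a subpolyhedron of codimension 3. Its fundamental group is therefore $G$. So every subdivision of $T_0$ is tame.

**Transferring the ends of a decomposition.** Take a sorted topological handle decomposition of $M$ with vector $c$. Let $U_-$ be the union of the handles of index at most 2. Let $U_+$ be the union of those of index at least $d-2$, turned upside down. These are thickenings of 2-complexes $K_\pm$, and $\pi_1K_\pm\cong G$.

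Put $V=M\setminus\operatorname{int}U_+$ and $D=C(V,U_-)$. The complex $D$ is concentrated in degrees $3,\dots,d-3$, with ranks $c_3,\dots,c_{d-3}$.

Since $(Q,R)$ is 2-connected, the maps $K_\pm\to M$ deform into $R$. Thicken them to disjoint PL submanifolds $U'_\pm\subset\operatorname{int}R$, and put $P=Q\setminus\operatorname{int}U'_+$.

The polyhedron $P$ is obtained from $U'_-\sqcup N$ by attaching ordinary handles, which we sort by (M1). Its level is $A(P)=\partial U'_+$. By (F2), the fundamental group hypotheses of Proposition 4.1 hold for $(P,U'_-)$.

**Transferring the middle.** We claim that $C(P,U'_-)\simeq_sD$.

The maps $K_+\to U_+$ and $K_+\to U'_+$ are simple equivalences and are homotopic in $M$. So there is a simple equivalence $C(M,U'_+)\to C(M,U_+)$, compatible up to homotopy with the maps from $C(M)$.

Duality identifies $C^{d-*}(M,U_+)\to C^{d-*}(M)$ with $C(V)\to C(M)$. It does the same for $U'_+$ and $P$. We obtain a simple equivalence
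$$\psi:C(V)\to C(P),$$
compatible up to homotopy with the maps to $C(M)$.

Let $a:C(K_-)\to C(V)$ and $a':C(K_-)\to C(P)$ be induced by the two thickenings of $K_-$. The difference $\psi a-a'$ becomes null-homotopic in $C(M)$. Up to homotopy, it therefore factors through the desuspension of $C(M,P)$.

That desuspension is concentrated in degrees at least $d-3\ge3$, whereas $C(K_-)$ is concentrated in degrees at most 2. Hence $\psi a\simeq a'$. Taking mapping cones proves the claim.

**Conclusion.** By Proposition 4.1, $P$ has vector $(c_0,\dots,c_{d-3},0,0,0)$. Attaching the handles of $U'_+$ upside down shows that $Q$ has vector $c$. Lemma 2.1 gives the required subdivision of $T_0$. ∎

## 7. Proof of Theorem A(b)

View the discrete Morse function as an acyclic matching on the faces of $T$, and write $k=k(T)$.

Let $Y$ be the $(d-3)$-skeleton together with the $(d-2)$-faces matched with $(d-3)$-faces. The matching restricts to $Y$. So $Y$ is simple homotopy equivalent to a CW complex $X$ of dimension at most $d-3$, with $c_i$ cells in each dimension $i\le d-3$.

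The dual cells of the faces outside $Y$ form a subcomplex $K\subset T^*$. It carries the dual acyclic matching, with $c_d,c_{d-1},c_{d-2}$ critical cells in dimensions $0,1,2$.

Add to $T^*$ the dual 3-cells of the $(d-3)$-faces matched with $(d-2)$-faces. The dual matching collapses the resulting complex to $K$. Thus $K$ is connected and $\pi_1K\cong\pi_1T^*$. The kernel of $\pi_1K\to G$ therefore has $k$ normal generators.

Put
$$V=\bigcup_{\sigma\in Y}h_\sigma,\qquad U=\bigcup_{\sigma\notin Y}h_\sigma.$$
Then $U$ is a regular neighbourhood of $K$ in the PL manifold $|T|^\circ$. An expansion does not change the PL type of a regular neighbourhood, and a new cell adds one handle, as in [B2]. So $U$ has a handle decomposition with $c_d,c_{d-1},c_{d-2}$ handles of indices $0,1,2$.

Its closed complement $V$ is a compact topological manifold. As a derived neighbourhood of $Y$, it collapses to $Y$. So there is a simple homotopy equivalence $X\to V$. Since $Y$ contains the 2-skeleton of $T$, we have $\pi_1V\cong G$.

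Represent the $k$ normal generators by loops in $\partial U$. They are null-homotopic in $V$. By general position, they are the attaching circles of disjoint 2-handles inside $V$. Let $U_+$ be the union of $U$ and these handles, and put $P=M\setminus\operatorname{int}U_+$. Then
$$\pi_1\partial P\cong\pi_1U_+\cong G\cong\pi_1P,$$
and $V$ is obtained from $P$ by attaching $k$ handles of index $d-2$.

Deform the map from the 2-skeleton $X^{(2)}$ into $P$, and thicken it to $U_-\subset\operatorname{int}P$. Then $\pi_1U_-\cong G$ and
$$C(V,U_-)\simeq_sD:=C(X,X^{(2)}).$$
Write $\Lambda^k[j]$ for $\Lambda^k$ placed in degree $j$. There is a based exact sequence
$$0\to C(P,U_-)\to C(V,U_-)\to\Lambda^k[d-2]\to0.$$
So $C(P,U_-)$ is simply equivalent to the desuspended mapping cone of a chain map $D\to\Lambda^k[d-2]$. This map is zero, because $D_{d-2}=0$. Hence
$$C(P,U_-)\simeq_sD\oplus\Lambda^k[d-3].$$

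By the topological version of Proposition 4.1, $P$ has handle vector $(c_0,\dots,c_{d-4},c_{d-3}+k,0,0,0)$. Turning $U_+$ upside down adds $c_{d-2}+k$, $c_{d-1}$ and $c_d$ handles in the last three indices. ∎

## 8. Smooth manifolds and the corollary

**Proposition 8.1.** *Every topological handle vector of a compact smooth (or PL) manifold $M$ of dimension $d\ge6$ is a smooth (or PL) handle vector of $M$.*

*Proof.* We induct on the number of handles, working downward from the last one. The empty manifold is the base case.

Write $M=M'\cup(D^i\times D^{d-i})$ topologically. The open subset
$$O=\operatorname{int}D^i\times D^{d-i}$$
is contractible. By (F4), there is an isomorphism $g$ from the standard structure on $O$ to the structure induced by $M$. Choose $g$ close enough to the identity that it extends, by the identity on $M'$, to a homeomorphism of $M$.

Then $g(\tfrac12D^i\times D^{d-i})$ is a smooth (or PL) $i$-handle attached to its closed complement $M''$, with corners rounded as usual. Topologically, $M''$ is $M'$ with a collar added along the attaching region, so it is homeomorphic to $M'$. Apply the induction hypothesis to $M''$ with its induced structure. ∎

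**Proof of Theorem B.** For $d\le5$, the statement is Benedetti's theorem, since a PL structure then determines a smooth structure up to diffeomorphism.

For $d\ge6$, Proposition 8.1 shows that every smooth structure and every PL structure on $M$ has exactly the topological handle vectors. Benedetti's equality (1) of Section 1 gives the assertions about PL triangulations. Theorem A gives the assertion about tame triangulations. ∎

**Proof of Corollary C.** Part 1 follows at once from Theorem A.

For part 2, the Morse complex of a discrete Morse function is a free complex over $\mathbb Z$. So
$$c_i=b_i+\operatorname{rank}\partial_i+\operatorname{rank}\partial_{i+1},\qquad \operatorname{rank}\partial_{i+1}\ge t_i.$$
This gives the stated form of $c$.

Conversely, Smale [Sm] proved that a closed simply connected manifold of dimension at least 6 has handle vector $\mu$. By (F1), his theorem also holds topologically. Add cancelling pairs and apply Theorem A(a).

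Finally, $\mu_d=1$ and $\mu_{d-1}=0$. A triangulated closed manifold with such a discrete Morse vector is locally constructible [B1]. ∎

## 9. Limits of the results

The bound $d\ge6$ is needed in Theorem B once arbitrary PL classes are allowed. Take a smooth 4-manifold $Y$ homeomorphic but not diffeomorphic to $\#^n(S^2\times S^2)$ [Pa]. The two are smoothly h-cobordant [W1], and the h-cobordism is topologically a product [FQ].

Glue this h-cobordism to $\natural^n(S^2\times D^3)$. The resulting smooth 5-manifold is homeomorphic to $\natural^n(S^2\times D^3)$, so some PL triangulation of it has discrete Morse vector $(1,0,n,0,0,0)$. A smooth handle decomposition with this vector would make its boundary $Y$ a connected sum of $S^2$-bundles over $S^2$. Since $Y$ is spin, it would then be standard, a contradiction.

I do not know whether the term $k(T)$ in Theorem A(b) can always be omitted. Corollary C shows that it can when $M$ is simply connected. For manifolds with boundary some correction is necessary, since there are collapsible manifolds that are not balls [AB].
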